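# Time-invariant convolutional codes meet the Costello bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costello's lower bound on free distance was proved for time-varying convolutional codes. We prove it for time-invariant linear codes with $b$ inputs and $c$ outputs, over every finite field, for all pairs $(b,c)$ other than $(1,2)$ and $(1,3)$. Over fields of size at least 256 there are no exceptions. We also show that on binary-input symmetric channels, time-invariant linear codes of large but fixed width attain the Yudkin–Viterbi error exponent exactly.

## 1. Introduction

Fix a field $F=\mathbb F_q$ and integers $1\le b<c$. Logarithms are to base $q$. Put
$$r=c-b,\qquad R=b/c,\qquad u=1-R,\qquad z=\frac{q^u-1}{q-1},\qquad \alpha=\log\frac1z .$$
A *time-invariant $(b,c)$ code of memory at most $m$* is the $F[D]$-row module of a $b\times c$ polynomial matrix of rank $b$ with entries of degree at most $m$. Its free distance $d_{\rm free}$ is the least Hamming weight of a nonzero codeword. The *Costello bound* is
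$$d_{\rm free}\ge(1-o(1))\,\frac{bm}{\alpha}\qquad(m\to\infty).\tag{1}$$
For $q=2$ it reads $d_{\rm free}/(cm)\ge -R/\log_2(2^{1-R}-1)-o(1)$.

Costello [3] proved this bound for time-varying encoders. Whether time-invariant codes meet it is a long-standing question [2]. The pair $(b,c)$ matters, not just the ratio, since a $(pb,pc)$ code can simulate time variation of period $p$.

### Previous results

The best results I know, all for binary codes, are these.

- Zigangirov [13] obtained the bound for sufficiently long branches, that is, for large $b$ and $c$.
- Zigangirov and Massey [15] obtained it for $b=2$, $c\ge5$, as reported in [2]. Chepyzhov, Smeets and Zigangirov [2,14] extended this to $b=2$, $c\ge4$.
- For $b=1$ and $c\ge3$, Balakirskii [1] improved Neumann's bound [10] but did not reach (1).
- For $(1,2)$, Neumann's bound is about $0.44m$, against $0.786m$ in (1). The full bound is known only under two conjectures on shortened cyclic codes [16].

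### New results

**Theorem 1.** Fix $q,b,c$. There are noncatastrophic time-invariant $(b,c)$ codes over $\mathbb F_q$, of memory at most $m$, that satisfy (1) in each of the following cases:

1. $b\ge2$, with any $c>b$ and any $q$;
2. $b=1$ and $c\ge4$, with any $q$;
3. $(b,c)=(1,3)$ and $q\ge25$, or $(b,c)=(1,2)$ and $q\ge256$.

For $q=2$ and $(b,c)=(1,2)$ or $(1,3)$, bound (1) holds with its right side multiplied by $0.8$ or $0.95$, respectively.

This settles the question for all but finitely many triples $(q,b,c)$. In particular it covers all binary rates $(c-1)/c$ with $c\ge3$ and $1/c$ with $c\ge4$. The full bound is **not** proved here for $(1,2)$ with $q<256$ or for $(1,3)$ with $q<25$. In the two binary cases we obtain $0.629m$ and $1.237m$, where (1) asks for about $0.786m$ and $1.303m$.

The second result concerns error probability. Let $W$ be a binary-input symmetric channel with finite output alphabet and Bhattacharyya parameter $B\in(0,1)$. Let $E_0$ be Gallager's function for uniform inputs, and let $R$ be below capacity. If $R\ge E_0(1)$, define $\rho_*\in(0,1]$ by $E_0(\rho_*)=\rho_*R$. Otherwise put $\rho_*=\log B/\log z>1$.

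**Theorem 2.** For every such $W$ and rational $R>0$ there is $c_0$ with the following property. Whenever $b/c=R$ and $c\ge c_0$, there are binary time-invariant $(b,c)$ codes of memory at most $m$ whose maximum-likelihood first-event error probability is at most $2^{-\rho_*bm+o(m)}$.

This is the exponent of time-varying codes, including its expurgated part, and it is optimal for $R\ge E_0(1)$ [12]. For time-invariant codes, Shulman and Feder [11] obtained an exponent that tends to the Yudkin–Viterbi exponent as $b\to\infty$. Farkas [5] conjectured attainability for time-invariant trellis codes, which may be nonlinear. Theorem 2 gives equality at finite $b$, with linear codes, on symmetric channels.

### Method

A time-invariant code reuses the same randomness at every time. Csiszár, Farkas and Kói [4] met a similar obstacle, repeated codewords, in their packing lemma for asynchronous multiple access. They observed that the repeated part of a configuration is a smaller configuration of the same kind. If the smaller one does not occur in the code, neither does the larger. They suggested an application to trellis-code exponents, but did not consider free distance or linear codes.

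We use a linear version of their idea. A repetition becomes a linear dependence among the sliding windows of a word. It forces a shorter codeword (Lemma 1) or a subcode of small degree (Lemma 3). Once these are excluded, the only troublesome words are those whose components share a large factor. We count those with Hölder's inequality and the MacWilliams identity.

## 2. The ensemble and its repetitions

A word $v=\sum_t v_tD^t\in F[D]^c$ has *blocks* $v_t\in F^c$, *components* $v^{(1)},\dots,v^{(c)}\in F[D]$, and *length* $\deg v+1$. Throughout, $m$ is large and implied constants do not depend on $m$.

We use Forney's theory of minimal bases [7]. Every subspace $E\subseteq F(D)^c$ has a polynomial basis $g_1,\dots,g_s$ with the following properties.

- Each polynomial vector in $E$ is $\sum f_ig_i$ with polynomial $f_i$, and has degree $\max_i(\deg f_i+\deg g_i)$.
- The number $\deg E=\sum\deg g_i$ is the least degree sum of any polynomial basis.
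- $\deg E=\deg E^\perp$.

Such a basis is a noncatastrophic encoder.

Put
$$\mu=\lfloor b(m-5b)/r\rfloor,\qquad \nu=r\mu,\qquad m_0=\lfloor\nu/b\rfloor-4,\qquad M=\mu+m_0+1.$$
Then $\nu=bm+O(1)$, $m_0=m+O(1)$ and $M=m/u+O(1)$.

Choose $H=\sum_{i=0}^\mu H_iD^i$ uniformly among $r\times c$ matrices of degree at most $\mu$, and let
$$C=\{v\in F[D]^c:Hv=0\}.$$
The *windows* of $v$ are $w_t(v)=(v_t,\dots,v_{t-\mu})$, where blocks at negative times are zero. The coefficient of $D^t$ in $Hv$ is $\mathbf Hw_t(v)$, where $\mathbf H=(H_0,\dots,H_\mu)$ is a uniform matrix over $F$. So $\mathbf H$ annihilates $n$ given independent windows with probability $q^{-rn}$. If $\operatorname{rk}v$ is the dimension of the span of all windows of $v$, then
$$\Pr(v\in C)=q^{-r\operatorname{rk}v}.\tag{2}$$

**Lemma 1.** Let $v\in C$ with $v_0\ne0$. If $w_t(v)$ lies in the span of $w_0(v),\dots,w_{t-1}(v)$, then $C$ contains a nonzero word of degree less than $t-\mu$.

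*Proof.* Write $w_t=\sum_{i=1}^t\lambda_iw_{t-i}$ and put $\lambda=1-\sum\lambda_iD^i$. Then $w_t(\lambda v)=0$, so $\lambda v=a+D^{t+1}a'$ with $\deg a<t-\mu$. Here $a\ne0$, because $(\lambda v)_0=v_0$. The vector $Ha=-D^{t+1}Ha'$ has degree less than $t$ and is divisible by $D^{t+1}$. Hence $Ha=0$. ∎

Let $\mathcal S$ be the event that every nonzero codeword has degree at least $m_0$.

**Lemma 2.** $\Pr(\mathcal S)\ge7/8$. On $\mathcal S$, the code $C$ is a noncatastrophic $(b,c)$ code of memory at most $m$.

*Proof.* A nonzero codeword of least degree $e$ has $v_0\neq0$. By Lemma 1, its windows $w_0,\dots,w_{e+\mu}$ are independent. So the probability that $\mathcal S$ fails is at most
$$\sum_{e<m_0}q^{c(e+1)-r(e+\mu+1)}\le2q^{bm_0-\nu}\le\tfrac18 .$$
The kernel of $H$ over $F(D)$ has some dimension $b'\ge b$. Its degree equals that of the row space of $H$, which is at most $\nu$. On $\mathcal S$, each vector of its minimal basis has degree at least $m_0$. Thus $b'm_0\le\nu$, which forces $b'=b$. Each basis vector then has degree at most $\nu-(b-1)m_0\le\nu/b+5b\le m$. ∎

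**Lemma 3.** For each nonzero word $v$ there is a subspace $E(v)\subseteq F(D)^c$ that contains $v$, does not depend on $H$, and has the following properties. If $s=\dim E(v)$ and $x=\deg E(v)$, then
$$\operatorname{rk}v=s(\mu+1)+x,\qquad x\le\deg v .$$
Moreover, $Hv=0$ implies $E(v)\subseteq\ker H$.

*Proof.* Take a minimal basis of $v^\perp$. Its degrees sum to at most $\deg v$. Define $E(v)^\perp$ to be the span of those basis vectors that have degree at most $\mu$. They form a minimal basis of their span, so there are $c-s$ of them and their degrees sum to $x$.

The polynomial rows $h$ with $\deg h\le\mu$ and $hv=0$ all lie in $E(v)^\perp$. They form an $F$-space of dimension $(c-s)(\mu+1)-x$. This space is the annihilator of the windows of $v$, which gives the rank formula. If $Hv=0$, the space contains every row of $H$. ∎

Consequently, on $\mathcal S$, every codeword with $v_0\ne0$ has one of two types.

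- **Type I ($s=1$).** Then $v=fa$, where $f$ is monic, $f(0)\ne0$, and $a\in C$ has coprime components. The length $n$ of $a$ exceeds $m_0$, and $\operatorname{rk}v=\mu+n$.
- **Type II ($s\ge2$).** The minimal basis of $E(v)$ consists of codewords, so $x\ge sm_0$. Hence $\operatorname{rk}v\ge2M$.

## 3. Counting words with a common factor

For $0<y<1$ put $L_y(\tau)=\log(1+(q-1)y^\tau)$. We have
$$L_y(\tau)\le L_y(1)^\tau\qquad(\tau\ge1).\tag{3}$$
Indeed, $\varphi(x)=\ln(1+e^x)$ is log-concave, since $\varphi\varphi''\le(\varphi')^2$ is equivalent to $\varphi(x)\le e^x$. So $\ln L_y$ is concave, and it vanishes at $0$.

Put $\beta=(1-z)/(1+(q-1)z)$, and write $L=L_z$ and $L^*=L_\beta$. Then $L(1)=u$ and $L^*(1)=R$.

The next lemma is a form of Finner's inequality [6].

**Lemma 4.** Let each element $\xi$ of a finite set be assigned a word $v(\xi)\in F^\Omega$. Let $I_1,\dots,I_p\subseteq\Omega$, and suppose each map $\xi\mapsto v(\xi)|_{I_a}$ is at most $\kappa$-to-one. Let $\omega_i$ be the fraction of the sets $I_a$ that contain $i$. Then
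$$\log\sum_\xi y^{\operatorname{wt}v(\xi)}\le\log\kappa+\sum_{i:\,\omega_i>0}\omega_iL_y(1/\omega_i).$$

*Proof.* Let $G_a(\xi)$ be the product of $y^{1/\omega_i}$ over those $i\in I_a$ with $v(\xi)_i\ne0$. Then $y^{\operatorname{wt}v(\xi)}\le\prod_aG_a(\xi)^{1/p}$. Also
$$\sum_\xi G_a(\xi)\le\kappa\prod_{i\in I_a}\bigl(1+(q-1)y^{1/\omega_i}\bigr).$$
Apply Hölder's inequality. ∎

Consider $j\ge2$ sequences of length $n+k$. Their *standard cover* has $2j$ sets. Each set consists of one whole sequence, together with either the first $n$ positions of all the others or the last $n$ positions of all the others.

A position has $\omega_i=1/j$, $(j+1)/(2j)$ or $1$, according as it lies in neither, one or both of the two intervals. So the sum in Lemma 4 equals
$$\Phi_y(j;n,k)=(j+1)\min(n,k)\,L_y\!\left(\tfrac{2j}{j+1}\right)+(k-n)^+L_y(j)+j(n-k)^+L_y(1).$$

Let $n\ge2$ and $n+k=O(m)$. Let $V(n,k)$ be the set of words $fa$ in which $f$ is monic of degree $k$ with $f(0)\neq0$, and $a$ has length $n$ and coprime components. Let $V_j(n,k)$ be the subset with exactly $j$ nonzero components. Coprimality forces $j\ge2$.

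Let $K$ bound the number of monic divisors of a nonzero polynomial of degree $O(m)$. We may take $K=q^{o(m)}$. Indeed, there are $O(\sqrt m)$ irreducibles of degree at most $\frac12\log m$, and the polynomial has $O(m/\log m)$ prime factors of larger degree.

**Lemma 5.** $\displaystyle\log\sum_{v\in V_j(n,k)}y^{\operatorname{wt}v}\le\Phi_y(j;n,k)+o(m)$.

*Proof.* Fix which components are nonzero. Any one of them leaves at most $K$ choices for $f$. Given $f$, the first $n$ coefficients of $fa^{(i)}$ determine $a^{(i)}$, and so do the last $n$. Apply Lemma 4 with the standard cover and $\kappa=K$. ∎

For $b=1$ we also need a dual estimate. Put
$$Q=(c+1)L^*\!\left(\tfrac{2c}{c+1}\right)\le(c+1)\,c^{-2c/(c+1)},$$
where the inequality is (3) with $R=1/c$.

**Lemma 6.** Let $b=1$. Suppose that (i) $k\le n/2$, or (ii) $Q\le1$ and $k\le(2-Q)n+O(1)$. Then
$$\log\sum_{v\in V(n,k)}z^{\operatorname{wt}v}\le rn+o(m).$$

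*Proof.* Put $N=n+k$ and $S_f=\sum_{h\in F[D],\,\deg h<n}z^{\operatorname{wt}(fh)}$. The sum in question is at most $\sum_fS_f^c$.

The dual of the block code $\{fh:\deg h<n\}$ consists of the first $N$ terms of the linear recurring sequences with characteristic polynomial $f$. For monic $g$ with $g(0)\ne0$, let $A_g$ be the sum of $\beta^{\operatorname{wt}}$ over the sequences with minimal polynomial $g$, truncated to $N$ terms. The MacWilliams identity gives
$$S_f=q^{uN-k}\sum_{g\mid f}A_g,\qquad\text{so}\qquad S_f^c\le K^cq^{rn-k}\sum_{g\mid f}A_g^c .$$
A polynomial $g$ of degree $e$ divides at most $q^{k-e}$ of the $f$. Hence
$$\sum_fS_f^c\le K^cq^{rn}\sum_{e=0}^kq^{-e}Z_e,\qquad Z_e=\sum_{\deg g=e}A_g^c .$$
It suffices to prove $\log Z_e\le e+O(1)$.

The quantity $Z_e$ is the sum of $\beta^{\operatorname{wt}}$ over $c$-tuples of sequences having the same minimal polynomial $g$ of degree $e$. Since $g(0)\ne0$, any $2e$ consecutive terms of one sequence determine $g$ [9]. Given $g$, any $e$ consecutive terms determine a sequence.

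*(i)* Here $N\ge3e$. Keep the first $3e$ positions. Let $I_1$ consist of the first $2e$ positions of sequence 1 and the first $e$ of every other sequence. Let $I_2$ consist of the last $2e$ kept positions of sequence 2 and the last $e$ of every other. These sets are disjoint and each determines the tuple. Lemma 4 gives
$$\log Z_e\le(c+1)eL^*(2)\le(c+1)e/c^2\le e.$$

*(ii)* Put $e'=\min(e,N-e)$ and keep the first $e+e'$ positions. One whole kept sequence leaves at most $q^{e-e'}$ choices for $g$. The standard cover gives
$$\log Z_e\le(e-e')+\Phi_\beta(c;e,e')=2e-(2-Q)e'.$$
If $e'=e$, this is $Qe\le e$. Otherwise $e'\ge n$, and it is at most $e+k-(2-Q)n\le e+O(1)$. ∎

## 4. Proof of Theorem 1

We aim at a fraction $\theta\in(0,1]$ of the Costello bound. Except in §4.4, $\theta=1$. In each case we choose $\tau_0>1$ so that
$$\Lambda:=\frac{\theta\tau_0R}{u-L(\tau_0)}\le\frac2u.\tag{4}$$
By (3), the choice $\tau_0=2$ always satisfies (4).

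Fix $\varepsilon\in(0,\theta)$ and put $d=(\theta-\varepsilon)bm/\alpha$. Call a word *light* if its weight is at most $d$. We show that
$$\Pr(\mathcal S\text{ holds and }C\text{ has a nonzero light word})\to0.$$
Since $\varepsilon$ is arbitrary, Lemma 2 then gives the theorem. Dividing by a power of $D$, we need only consider words with $v_0\neq0$.

### 4.1. Reduction to Type I

Put $T=\min(M,\lfloor\Lambda m/2\rfloor)$. By (4), $T=\Lambda m/2+O(1)$. The number of light words of length at most $2T$ is at most
$$z^{-\tau_0d}q^{2cTL(\tau_0)}=q^{2rT-\varepsilon\tau_0bm+O(1)}.\tag{5}$$
In the same way, the number of $T$-block words of weight at most $d/2$ is at most the square root of (5).

**Words of length greater than $2T$.** Either the first $T$ blocks or the last $T$ blocks of such a light word have weight at most $d/2$. On $\mathcal S$, the windows $w_0,\dots,w_{T-1}$ of a codeword are independent, by Lemma 1 and $T\le M$. These windows depend only on the first $T$ blocks.

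A given prefix with independent windows passes its checks with probability $q^{-rT}$. So the first alternative has probability $O(q^{-\varepsilon\tau_0bm/2})$. The same holds for the second, because the reversal $H\mapsto D^\mu H(1/D)$ preserves both the law of $H$ and the event $\mathcal S$.

**Type II words of length at most $2T$.** Each word of rank at least $2M$ lies in $C$ with probability at most $q^{-2rT}$. By (5), the total probability tends to zero.

**Type I words of length at most $2T$.** These lie in $O(m^2)$ sets $V(n,k)$, where
$$n>m_0,\qquad k\le(\Lambda-1)n+O(1).$$
Each lies in $C$ with probability $q^{-\nu-rn}$. Suppose that
$$\log\sum_{v\in V_j(n,k)}z^{\tau\operatorname{wt}v}\le rn-(\tau\theta-1)bm+o(m)\tag{6}$$
for some $\tau\in[1,2]$. Multiplying by $z^{-\tau d}q^{-\nu-rn}$ shows that the expected number of light Type I codewords in $V_j(n,k)$ is at most $q^{-\varepsilon bm+o(m)}$.

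It remains to verify (6), with $\tau$ allowed to depend on $j,n,k$. One subcase is instead handled directly.

### 4.2. The case $b\ge2$

Take $\tau_0=2$ and $\tau=1$. Then $k-n\le(2R/u)n+O(1)$, and $jL(1)\le r$. By Lemma 5 and (3), condition (6) follows if
$$\Psi_j:=(j+1)u^{2j/(j+1)}+2Ru^{j-1}\le r=cu.$$
Convexity of $\tau\mapsto u^\tau$ on $[1,2]$ gives
$$\Psi_j/u\le2+(j-1)u+2Ru^{j-2}.$$

Suppose $c\ge4$. For $j\le c-1$, the right side is at most
$$2+(c-2)u+2R=r+4R\le r+b=c.$$
For $j=c$, it is at most
$$r+1+R+2Ru^2\le r+2\le c,$$
since $2Ru\le1$.

The remaining pair is $(2,3)$, where $u=1/3$ and $r=1$. For $j=3$ we have $\Psi_3=4\cdot3^{-3/2}+4/27<1$. For $j=2$ and $k\le3n$ we have
$$\Phi_z(2;n,k)\le(3^{-1/3}+2/9)n<n.$$
So (6) holds in both cases.

Finally let $j=2$ and $k>3n$, and label the two nonzero components 1 and 2. Since $fa\in C$ if and only if $a\in C$, we count the vectors $a$ rather than the words $fa$.

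The first $2n$ blocks of $fa$ determine $a$ up to a scalar. Indeed, $fa\equiv\tilde f\tilde a\pmod{D^{2n}}$ implies that $D^{2n}$ divides $a^{(1)}\tilde a^{(2)}-a^{(2)}\tilde a^{(1)}$. This polynomial has degree at most $2n-2$, so it vanishes. By reversal, the last $2n$ blocks also determine $a$ up to a scalar.

These two segments are disjoint, so in a light word one of them has weight at most $d/2$. The number of relevant $a$ is therefore
$$O\bigl(z^{-d}q^{4nL(2)}\bigr)=O\bigl(q^{(1-\varepsilon)bm+4n/9}\bigr).$$
Each lies in $C$ with probability $q^{-\nu-n}$, so the total probability is $O(q^{-\varepsilon bm})$. This proves part 1.

### 4.3. The case $b=1$

On $\mathcal S$, the vector $a$ generates $C$, so we need only consider $n=m+O(1)$. By Lemma 6(ii), condition (6) holds with $\tau=1$ whenever $Q\le1$ and $\Lambda+Q\le3$.

Besides (3), we use $z\le q^{-R}$, which gives
$$L(\tau)\le\log(1+q^{1-\tau R}).\tag{7}$$
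The following choices satisfy (4), $Q\le 1$ and $\Lambda+Q\le3$.

| Case | $\tau_0$ | Upper bound on $\Lambda$ | Upper bound on $Q$ |
|---|---|---|---|
| $c\ge5$ | 2 | $2/u\le5/2$ | $(c+1)c^{-5/3}<1/2$ |
| $c=4$ | 3 | $16/7$ | $5\cdot4^{-8/5}<0.55$ |
| $c=3,\ q\ge25$ | 3 | $(2/3-\log_{25}2)^{-1}<2.22$ | $4\cdot3^{-3/2}<0.77$ |

Now let $c=2$ and $q\ge256$. By (7), $L(3)\le L(2)\le1/8$ and $L(3/2)<0.3$. With $\tau_0=2$ we get $\Lambda\le8/3$.

For $k\le n/2$, use Lemma 6(i) and $\tau=1$. For larger $k$, use Lemma 5 and $\tau=3/2$. The relevant quantity is
$$\Phi_{z^{3/2}}(2;n,k)=3\min(n,k)L(2)+(k-n)^+L(3)+2(n-k)^+L(3/2).\tag{8}$$
It is piecewise linear in $k$. At $k=n/2$, $n$ and $5n/3$ it is at most $0.4875n$, $3n/8$ and $11n/24$, respectively. So it is at most $n/2+O(1)$ throughout the range, which is (6). This proves parts 2 and 3.

### 4.4. The two remaining binary cases

For $c=2$, take $\theta=0.8$, $\tau_0=2$ and $\tau=3/2$. Here $z=\sqrt2-1$, and
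$$L(3/2)<0.341,\qquad L(2)<0.229,\qquad L(3)<0.1,\qquad\Lambda<3.$$
So (8) is at most $0.787n+O(1)$. Condition (6) allows $0.8n$.

For $c=3$, take $\theta=0.95$ and $\tau_0=3$. Here $z=2^{2/3}-1$, and
$$L(2)<0.428,\quad L(5/2)<0.339,\quad L(3)<0.267,\quad L(5)<0.1,\quad\Lambda<2.4.$$
For $k\le n$, use Lemma 6(ii) and $\tau=1$.

For $k>n$, use Lemma 5 and $\tau=5/3$. Up to $O(1)$, the value of $\Phi$ is at most $(4L(5/2)+0.4L(5))n$ for $j=3$, and at most $(3L(2)+0.4L(3))n$ for $j=2$. Both are below $1.4n$, and (6) allows $17n/12$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $q=2$ and use the same ensemble. By symmetry we may assume that the zero word is sent.

Call $v\in C$ a *detour* if $w_t(v)\ne0$ for all $0\le t\le\deg v+\mu$. Every first error event in the minimal trellis is a detour. Indeed, as in Lemma 1, a zero window splits $v$ into two successive codewords. We bound the probability that some detour is at least as likely as zero.

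For $0<\rho\le1$ and channel outputs $Y_i$, put
$$\ell_i=\left(\frac{W(Y_i|1)}{W(Y_i|0)}\right)^{1/(1+\rho)},\qquad \ell^v=\prod_{i\in\operatorname{supp}v}\ell_i .$$
The $\ell_i$ are i.i.d., with $0<\mathbb E\ell<1$ and $\mathbb E(1+\ell)^\rho=2^{\rho-E_0(\rho)}$. By Gallager's bound [8], a set $U$ of words causes an error with probability at most $\mathbb E(\sum_{v\in U}\ell^v)^\rho$.

### 5.1. Long detours

Since $R$ is below capacity, we can fix $\sigma\in(0,1]$ with $\eta:=E_0(\sigma)-\sigma R>0$. In this subsection the $\ell_i$ are formed with parameter $\sigma$.

Let $v$ be a detour of length $N$. Cut its windows $w_0,\dots,w_{N+\mu-1}$ greedily into maximal linearly independent runs. A run $w_t,\dots,w_{t+n-1}$ is followed by a relation $w_{t+n}=\sum_{i<n}\lambda_iw_{t+i}$. This includes the last run, since $w_{N+\mu}=0$.

The relation is a recurrence on blocks. So the windows of the run are determined, by a rule that does not depend on $t$, by $\lambda\in F^n$ and
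$$p=(v_{t-\mu},\dots,v_{t-\mu+n-1})\in F^{cn}.$$

Let $\mathcal P_n$ be the set of all pairs $(\lambda,p)$ whose $n$ windows are independent and annihilated by $\mathbf H$. Put
$$\phi_n=\mathbb E_\ell\Big(\sum_{(\lambda,p)\in\mathcal P_n}\ell^p\Big)^\sigma .$$
Jensen's inequality gives
$$\mathbb E_H\phi_n\le2^{\sigma(1-r)n+(\sigma-E_0(\sigma))cn}\le2^{(1-c\eta)n}.$$
By Markov's inequality, with probability at least $1-\sum_{n\ge1}8^{-n}=6/7$ we have $\phi_n\le2^{(4-c\eta)n}$ for all $n$. Fix such an $H$.

The segments $p$ of successive runs tile the times $-\mu,\dots,N-1$, and they determine $v$. Supply independent dummy variables $\ell_i$ at negative times. By independence across segments, the detours with prescribed run lengths $n_1,n_2,\dots$ cause an error with probability at most $\prod_i\phi_{n_i}$.

There are at most $2^{N+\mu}$ lists of run lengths. So if $c\ge10/\eta$, detours of length $N$ contribute at most
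$$2^{(5-c\eta)(N+\mu)}\le2^{-c\eta N/2}.$$
Put $\Gamma=2\rho_*R/\eta$, which does not depend on $c$. All detours longer than $\Gamma m$ together contribute $O(2^{-\rho_*bm})$.

### 5.2. Short detours

**Lemma 7.** Let $0<\rho\le1$. Let the $\ell_i$ be i.i.d. nonnegative variables taking finitely many values, with $\zeta=\mathbb E\ell\in(0,1)$ and $\mathbb E(1+\ell)^\rho=2^{\rho u}$. Let $U$ be the set of detours of length at most $\Gamma m$. If $c$ is large in terms of $R,\Gamma,\rho$ and the law of $\ell$, then
$$\mathbb E_{H,\ell}\Big[1_{\mathcal S}\Big(\sum_{v\in U}\ell^v\Big)^\rho\Big]\le2^{-\rho\nu+o(m)}.$$

*Proof.* Write each candidate word as $v=\sum_{i=1}^sf_ig_i$ in a fixed minimal basis of $E(v)$. Put $e_i=\deg g_i$, so that $\sum e_i=x$. Group the words by the data $(s,(e_i),(f_i))$. For given $s$ there are at most $m^{O(1)}2^{s\Gamma m}$ groups.

Within a group, every component of $v$ lies in
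$$X=\Big\{\sum_i f_ih_i:\deg h_i\le e_i\Big\},\qquad\dim X\le x+s.$$
The function $\xi\mapsto\xi^\rho$ is subadditive, so we may bound the groups separately. By (2), Lemma 3 and Jensen's inequality, a group contributes at most
$$2^{-\rho(s\nu+r(x+s))}\;\mathbb E\Big(\sum_{v\in X^c}\ell^v\Big)^\rho.\tag{9}$$

Choose an information set $I$ of $X^c$. By Jensen's inequality we may replace each $\ell_i$ outside $I$ by $\zeta\le1$. The expectation in (9) is then at most $2^{\rho u|I|}\le2^{\rho r(x+s)}$. So the groups with a given $s\ge2$ contribute at most $m^{O(1)}2^{s(\Gamma m-\rho\nu)}$. This is within the claimed bound once $\rho b>2\Gamma$.

For $s=1$ we have $X=\{fh:\deg h<n\}$, where $\deg f=k\le\Gamma m$ and $f(0)\ne0$. On $\mathcal S$, only groups with $n>m_0$ matter. For them, $\min(n,k)\ge k/(2\Gamma+1)$.

The first $n$ blocks $I$ and the last $n$ blocks $J$ are both information sets of $X^c$. Replace the variables outside $I$ by $\zeta$, and discard the factors outside $I\cup J$. For $0<\delta<1$, Hölder's inequality bounds the resulting sum by
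$$\prod_{i\in I\cap J}(1+\ell_i)\prod_{i\in I\setminus J}\bigl(1+\ell_i^{1/(1-\delta)}\bigr)^{1-\delta}\prod_{i\in J\setminus I}\bigl(1+\zeta^{1/\delta}\bigr)^\delta .$$
So (9) is at most $2^{-\rho\nu}\Theta^{c\min(n,k)}$, where
$$\Theta=\Big[2^{-\rho u}\,\mathbb E\bigl(1+\ell^{1/(1-\delta)}\bigr)^{(1-\delta)\rho}\Big]\bigl(1+\zeta^{1/\delta}\bigr)^{\delta\rho}.$$

The bracket equals 1 at $\delta=0$ and has strictly negative derivative there. Indeed, the derivative of $(1-\delta)\ln(1+\ell^{1/(1-\delta)})$ at $0$ is minus the binary entropy, in nats, of $\ell/(1+\ell)$. The other factor is $1+o(\delta)$. So we can fix $\delta$ with $\Theta<1$.

If $c\log(1/\Theta)\ge2\Gamma+1$, the at most $2^k$ choices of $f$ contribute at most $2^{-\rho\nu}$ in total. Summing over $n$ and $k$ finishes the proof. ∎

If $R\ge E_0(1)$, apply Lemma 7 to the Gallager variables with $\rho=\rho_*$. Otherwise apply it with $\rho=1$ and the constant $\ell=z$, and use the union bound
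$$\sum_{v\in U}B^{\operatorname{wt}v}\le\Big(\sum_{v\in U}z^{\operatorname{wt}v}\Big)^{\rho_*}.$$
In either case, Markov's inequality shows that on $\mathcal S$ the short detours contribute at most $2^{-\rho_*bm+o(m)}$, outside an event of probability at most $1/4$.

Since $\frac18+\frac17+\frac14<1$, some $H$ satisfies $\mathcal S$ and both detour bounds. This proves Theorem 2. ∎
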